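# Marginal prices are posted prices: a short proof that submodular menus are optimal for two independent items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Nisan and Rubinstein proved that a seller of two independently valued items never gains by charging more for the pair than the sum of the two item prices. We prove this from one observation: the marginal price of an item, in the buyer's favourite set containing it, does not depend on the buyer's value for that item. The proof uses no partition of the valuation plane and no case analysis on the distributions. It also shows that, for any number of independent items, supermodular pricing never beats separate selling. We add short, self-contained proofs of their two other positive theorems.

## 1. Introduction

### The setting

A buyer has independent values $v_1,v_2\ge 0$ for two items, and values a set $S$ at $\sum_{i\in S}v_i$. The distributions are arbitrary: they may have atoms, unbounded support or infinite mean.

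As in [BNR], a deterministic mechanism is a *menu* $p=(a,b,c)$ of nonnegative prices for item 1, item 2 and the pair, with $p(\emptyset)=0$. The buyer takes a set that maximizes value minus price, and ties go to the higher price. Any remaining ties do not affect the payment. We resolve them in favour of the larger set, and then by a fixed order.

The expected payment is $\mathrm{Rev}(p)$. The menu is *submodular* if $c\le a+b$. Put
$$R_i(t)=t\,\Pr[v_i\ge t].$$
Selling the items separately at prices $t_1,t_2$ is the submodular menu $(t_1,t_2,t_1+t_2)$, and it earns $R_1(t_1)+R_2(t_2)$. We write $\mathrm{SRev}=\sum_i\sup_{t\ge0} R_i(t)$.

The main theorem of [BNR], numbered 1.1 there, is the following.

> **Theorem 1.** For two items with independent values, and for every menu, some submodular menu earns at least as much revenue.

### Previous work

The only earlier proof I know is that of [BNR, Section 3]. Given $c>a+b$ and $a\le b$, it overlays the partitions of the valuation plane induced by $(a,b,c)$, $(a,b,a+b)$ and $(c-b,b,c)$. It tabulates the payment differences region by region in a four-panel figure. It then splits according to whether
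$$a\Pr[a\le v_1<c-b]\ \ge\ (c-a-b)\Pr[v_1\ge c-b],$$
and in each case balances gains against losses along horizontal lines.

The same paper shows that Theorem 1 fails for correlated values and for three items. It also proves two companion theorems: symmetric menus suffice for two i.i.d. items, and no menu for two independent items beats $\mathrm{SRev}$ by more than a factor $w\approx1.278$.

Later, Ben Moshe, Hart and Nisan [BHN] studied supermodular menus for $n$ *correlated* items. There, even symmetric supermodular menus can beat separate selling by a factor of order $\log n$. Giannakopoulos and Hahn [GH] recently extended the factor $w$ to randomized mechanisms for two i.i.d. items.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces the overlay, the table and the two cases by one pointwise inequality, and it uses no outside result.

The rest of the paper is not needed for Theorem 1.

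- Section 3 records a stronger statement given by the same proof, valid for any number of items. To my knowledge it is new.
- Section 4 gives new proofs of the two companion theorems.

Two ingredients are standard. Fixing one value to obtain a one-item problem is a basic technique of Hart and Nisan [HN]. The fact that a purchased item is worth at least its marginal price is used, for example, in [BNR, Section 6.1].

## 2. Proof of Theorem 1

We may assume $c>a+b$, since otherwise the menu is already submodular. For $i\in S$, let
$$m_i(S)=p(S)-p(S\setminus\{i\})\ \ge 0$$
be the *marginal price* of $i$ in $S$. Every set costs at most the sum of its marginal prices:
$$p(S)\le\sum_{i\in S}m_i(S).\tag{1}$$
For the pair this says $c\le(c-b)+(c-a)$, and for smaller sets it is an equality.

Let $S_i$ be the buyer's favourite among the sets that contain $i$, and let $T_i=m_i(S_i)$. Changing $v_i$ shifts the utilities of all these sets equally. So $T_i$ is a function of the other value alone, and **$T_i$ is independent of $v_i$**.

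Suppose the buyer takes $S$. For each $i\in S$ we have $S_i=S$. We also have $v_i\ge T_i$, since otherwise the buyer would drop $i$. Hence, by (1),
$$p(S)\ \le\ \sum_{i\in S}m_i(S)\ \le\ \sum_i T_i\,\mathbf 1[v_i\ge T_i].\tag{2}$$

Among the finitely many possible values of $T_i$, let $t_i$ maximize $R_i$. Taking expectations in (2) and using independence,
$$\mathrm{Rev}(p)\ \le\ \sum_i \mathbb E\,R_i(T_i)\ \le\ \sum_i R_i(t_i).$$
The right side is the revenue of the submodular menu $(t_1,t_2,t_1+t_2)$. $\qquad\blacksquare$

**Remarks.**

1. Explicitly, $T_1=a$ if $v_2<c-a$, and $T_1=c-b$ otherwise. The formula for $T_2$ is symmetric. The proof produces an actual menu, so it does not assume that any supremum is attained.
2. Mechanisms that leave some sets off the menu need no separate treatment. If the pair is offered, a missing item can be priced at $c$ without changing any payment. If the pair is not offered, selling the offered items separately at the same prices earns at least as much.

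## 3. The same proof for any number of items

Consider $n$ items with independent values, and a nonnegative price $p(S)$ for every set $S$, with $p(\emptyset)=0$.

From now on we take all menus to be monotone under inclusion. This loses nothing. Replacing each price by the cheapest price of a superset changes neither the buyer's maximum utility nor the prices at which it is attained, so it changes no payment.

Define the *discount* on $S$ by
$$\delta(S)=p(S)-\sum_{i\in S}m_i(S).$$
A menu is *supermodular* if each $m_i(S)$ is nondecreasing in $S$.

> **Theorem 2.** For any number of independent items and any menu $p$, if $S$ denotes the purchased set, then
> $$\mathrm{Rev}(p)\le \mathrm{SRev}+\mathbb E\,\delta(S).$$
> If $p$ is supermodular, then selling separately at suitable prices earns at least $\mathrm{Rev}(p)$.

*Proof.* The independence of $T_i$ and $v_i$, and the second inequality in (2), used neither (1) nor $n=2$. Taking expectations in that inequality gives
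$$\mathrm{Rev}(p)-\mathbb E\,\delta(S)\le\sum_iR_i(t_i)\le \mathrm{SRev}.$$
If $p$ is supermodular, then $\delta\le0$, because every set $S=\{i_1,\dots,i_k\}$ satisfies
$$p(S)=\sum_{j=1}^k m_{i_j}(\{i_1,\dots,i_j\})\le\sum_{j=1}^k m_{i_j}(S).\qquad\blacksquare$$

For two items, Theorem 2 reads
$$\mathrm{Rev}(a,b,c)\ \le\ \mathrm{SRev}+(a+b-c)\Pr[\text{the pair is bought}].$$
An optimal menu earns at least $\mathrm{SRev}$. So *every* optimal menu that sells the pair with positive probability is submodular.

Theorem 2 also shows why two items are special. Supermodular menus never help, for any $n$. For $n=2$ every menu is submodular or supermodular, while for $n\ge3$ a menu can be neither.

## 4. The two companion theorems

We return to two items and write $X=v_1$ and $Y=v_2$. By monotonicity $a,b\le c$, so the pair wins every tie in which it takes part. Define the events
$$
\begin{aligned}
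A&=\{X\ge a,\ Y<c-a\},\\
B&=\{Y\ge b,\ X<c-b\},\\
C&=\{X\ge c-b,\ Y\ge c-a,\ X+Y\ge c\}.
\end{aligned}
$$
The pair is bought exactly on $C$. The event $A$ says that item 1 alone is preferred to both the empty set and the pair, and $B$ says the same of item 2. So item 1 alone is bought only on $A$, and always on $A\setminus B$. Likewise, item 2 alone is bought only on $B$, and always on $B\setminus A$.

### 4.1 Symmetry

The proof in [BNR] uses Theorem 1, three cases and nine diagrams. We avoid the geometry by symmetrizing an upper bound on the revenue.

> **Theorem 3** ([BNR, Theorem 1.4]). If $X$ and $Y$ are i.i.d., then for every menu, some submodular menu with equal item prices earns at least as much.

*Proof.* Fix $c$, and for $a,b\in[0,c]$ put
$$U(a,b)=a\Pr[A]+b\Pr[B]+c\Pr[C].$$
Then $\mathrm{Rev}(a,b,c)\le U(a,b)$. Equality holds when $c\le a+b$, because $A\cap B$ requires $a\le X<c-b$ and is then empty.

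Let $I_t=\mathbf 1[X\ge c-t]$ and $J_t=\mathbf 1[Y\ge c-t]$. Both are nondecreasing in $t$. The single-item terms cancel in the following combination, leaving
$$U(a,a)+U(b,b)-U(a,b)-U(b,a)=c\,\mathbb E\big[\mathbf 1[X+Y\ge c]\,(I_a-I_b)(J_a-J_b)\big]\ge0 .$$
By symmetry $U(b,a)=U(a,b)$. Hence $\mathrm{Rev}(a,b,c)\le U(t,t)$ for some $t\in\{a,b\}$.

If $c\le 2t$, then $U(t,t)=\mathrm{Rev}(t,t,c)$ and we are done. Otherwise put $s=c-t$, so that $c<2s$. With $q=\Pr[X\ge s]$ and $R=R_1=R_2$, independence gives
$$U(t,t)\ \le\ 2(1-q)R(t)+cq^2\ \le\ (1-q)\cdot 2R(t)+q\cdot 2R(s).$$
This is a weighted average of the revenues of $(t,t,2t)$ and $(s,s,2s)$, so one of these two menus suffices. $\qquad\blacksquare$

### 4.2 The factor 1.278

The proof in [BNR] combines Theorem 1, revenue monotonicity, a lemma on equal-revenue distributions, and a bundling bound from [HN]. Random posted prices give the result directly.

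> **Theorem 4** ([BNR, Theorem 1.3]). Let $w\approx1.278$ solve $(w-1)e^w=1$. For two independent items, every menu satisfies $\mathrm{Rev}(a,b,c)\le w\cdot\mathrm{SRev}$.

*Proof.* Let $r_i=\sup_{t\ge0}R_i(t)$, which we may assume finite. Writing $x^+=\max\{x,0\}$, put
$$P_1=\min\{a,(c-Y)^+\},\qquad P_2=\min\{b,(c-X)^+\},$$
$$Z_i=P_i\,\mathbf 1[v_i\ge P_i]+(r_i-P_i)^+\ \ge0.$$
Since $P_i$ is independent of $v_i$ and $R_i(t)\le\min\{t,r_i\}$, we have $\mathbb E Z_i\le r_i$.

Let $L$ be the length of $(r_1,\,c-r_2)\cap(c-Y,\,X)$, where an interval with reversed endpoints is empty. The payment is at most $Z_1+Z_2+L$:

- If item 1 alone is bought, then $A$ holds. So $P_1=a\le X$, and $Z_1\ge a$. Item 2 is symmetric.
- If the pair is bought, then $C$ holds. So $P_1=(c-Y)^+\le X$, and $Z_1=\max\{c-Y,r_1\}$. Likewise $Z_2=\max\{c-X,r_2\}$. The intersection defining $L$ is then $(Z_1,\,c-Z_2)$, so $Z_1+Z_2+L\ge c$.

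Therefore $\mathrm{Rev}(a,b,c)\le r_1+r_2+\mathbb E L$.

If $c\le r_1+r_2$, then $L=0$. If some $r_i=0$, then $v_i=0$ and $L=0$ almost surely. Otherwise, put $\varphi(z)=\ln(z-1)/z$ for $z>1$. By independence,
$$\mathbb E L=\int_{r_1}^{c-r_2}\Pr[X>t]\,\Pr[Y>c-t]\,dt\ \le\int_{r_1}^{c-r_2}\frac{r_1r_2\,dt}{t(c-t)}=r_1\,\varphi\Big(\frac c{r_2}\Big)+r_2\,\varphi\Big(\frac c{r_1}\Big).$$
Finally, let $\lambda=w-1=e^{-w}$. The inequality $\ln(\lambda y)\le\lambda y-1$ rearranges to $\ln y\le\lambda(y+1)$. Thus $\varphi\le\lambda$, and $\mathbb E L\le(w-1)(r_1+r_2)$. $\qquad\blacksquare$

The constant is attained by an example of Hart and Nisan [HN]. Take $\Pr[v_i\ge t]=1/t$ for $t\ge1$. Then $\mathrm{SRev}=2$, and selling only the pair at a price $c\ge2$ earns
$$c\left(\frac1{c-1}+\int_1^{c-1}\frac{dx}{x^2(c-x)}\right)=2+2\varphi(c).$$
This equals $2w$ at $c=1+1/\lambda$.
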